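\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HS}{\mathrm{HS}}

\title{On the Distribution of Interpolation Nodes\\ and the Kalm\'ar--Walsh theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove the necessity half of the Kalm\'ar--Walsh theorem in several variables. If Lagrange interpolation on a regular polynomially convex compact set converges for all functions holomorphic near it, then every limit distribution of the nodes is dominated, on plurisubharmonic functions, by the equilibrium measure. On a real set the nodes are therefore equidistributed. We show that this can fail for nodes in the Shilov boundary of a complex set. The positive results come from a density theorem for the recovery of holomorphic functions by arbitrary algorithms, which also describes the optimal nodes in Kolmogorov's problem. The main tool is a localization estimate for the Bergman kernel of a finite set, uniform in the set.

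\tableofcontents

\section{Introduction}\label{sect_intro}

This paper determines how the nodes of a convergent interpolation process in several variables must be distributed.

We begin with the setting. Let $\PP_k$ be the space of polynomials of degree at most $k$ on $\C^n$, and $n_k := \dim \PP_k$. Let $\mathcal{L}$ be the class of plurisubharmonic (\textit{psh}) functions $v$ on $\C^n$ such that $v - \log^+|z|$ is bounded above. A compact set $K \subset \C^n$ is \textit{regular} if its extremal function
\[
V_K := \sup \{ v \in \mathcal{L} : v \leq 0 \text{ on } K \}
\]
is finite and continuous. With $dd^c := \frac{i}{\pi}\partial\dbar$, the \textit{equilibrium measure} $\mu_K := (dd^c V_K)^n$ is then a probability measure on $K$. We put $D_R := \{V_K < R\}$, and write $\|\cdot\|_K$ for the supremum norm on $K$.

An \textit{array} in $K$ is a sequence of sets $Z_k \subset K$, $\# Z_k = n_k$, such that no non-zero element of $\PP_k$ vanishes on $Z_k$. It defines the Lagrange polynomials $L_k f \in \PP_k$, which agree with $f$ on $Z_k$. We call the array \textit{convergent} if $\|f - L_k f\|_K \to 0$ for every $f$ holomorphic in a neighborhood of $K$. A \textit{limit distribution} of the array is a weak limit, along a subsequence, of the measures
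\[
\nu_k := \frac{1}{n_k}\sum_{z \in Z_k} \delta_z .
\]

Let $K$ be regular and polynomially convex. For $n = 1$, the Kalm\'ar--Walsh theorem \cite[Chapter VII]{Walsh} says that an array is convergent if and only if each limit distribution has the same logarithmic potential as $\mu_K$ outside $K$. For nodes on $\partial K$ this means that $\nu_k \to \mu_K$. The theorem explains Runge's example of divergence at equally spaced points.

Its proof depends on Hermite's remainder formula and on the nodal polynomial $\prod_{a \in Z_k}(z-a)$, and neither is available for $n \geq 2$. The problem of what survives in several variables goes back to Bloom--Bos--Christensen--Levenberg \cite{BBCL92}; see the surveys \cite{Lev}, \cite{BBCL12}. Equidistribution is no longer sufficient for convergence. To our knowledge, it has remained open whether it is necessary, even for the square or the real disc. Our main result answers this.

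Recall that $x \in K$ is a \textit{peak point} if some uniform limit $h$ of polynomials on $K$ satisfies $h(x) = 1$ and $|h| < 1$ on $K \setminus \{x\}$.

\begin{thm}\label{thm_main}
Let $K \subset \C^n$ be a regular polynomially convex compact set. Every limit distribution $\nu$ of a convergent array in $K$ satisfies
\begin{equation}\label{eq_order}
\int v \, d\nu \leq \int v \, d\mu_K \quad \text{for all } v \text{ psh in a neighborhood of } K .
\end{equation}
If the nodes lie in a closed set of peak points, then $\nu_k \to \mu_K$. In particular, every convergent array in a regular compact subset of $\R^n$ is equidistributed with respect to $\mu_K$.
\end{thm}

\begin{rem}
a) For $n = 1$, taking $v = \pm \log|z - a|$, $a \notin K$, gives back the Kalm\'ar--Walsh condition. The second statement also covers arrays on the unit sphere of $\C^n$, and on the distinguished boundary of a polydisc.

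b) The closest earlier result is the theorem of Berman--Boucksom--Witt Nystr\"om \cite{BBW}. It gives $\nu_k \to \mu_K$ when the Vandermonde determinants are asymptotically maximal, and in particular when the Lebesgue constants are subexponential; see Dinh--Ma--Nguy\^en \cite{DMN} for rates. Convergence implies neither property. Already for $n=1$, the nodes of a convergent array may collide arbitrarily fast. The Landau-type density theorems of Lindholm \cite{Lind} and Berman--Ortega-Cerd\`a \cite{BOC} also assume stability; see \cite{Huang} for recent work on sampling in polynomial spaces. The analogous question for Kergin interpolation was studied by Bloom--Calvi \cite{BC}.
\end{rem}

In one variable, the Shilov boundary of $K$ is $\partial K$ and consists of peak points. One might thus expect that in Theorem \ref{thm_main} it is enough to take the nodes in the Shilov boundary. This is false.

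\begin{thm}\label{thm_shilov}
There are a regular polynomially convex compact set $K \subset \C^2$ and a convergent array in its Shilov boundary such that no limit distribution equals $\mu_K$.
\end{thm}

The next result is a quantitative form of the Runge phenomenon. The further the nodes are from equilibrium, the larger the neighborhood of $K$ on which one finds a holomorphic function with exponentially divergent interpolants.

\begin{thm}\label{thm_runge}
Let $K$ be as in Theorem \ref{thm_main} and $r > 0$. Assume that an array in $K$ satisfies
\begin{equation}\label{eq_subexp}
\limsup_{k \to \infty} \|L_k f\|_K^{1/k} \leq 1 \quad \text{for every bounded holomorphic } f \text{ on } D_r .
\end{equation}
Then every limit distribution $\nu$ satisfies
\begin{equation}\label{eq_runge}
\int v \, d\nu \leq \int v \, d\mu_K + n r \quad \text{for all } v \in \mathcal{L}.
\end{equation}
If $K \subset \R^n$, then $|\int g \, d\nu - \int g \, d\mu_K| \leq C r \|g\|_{\mathcal{C}^2(\R^n)}$ for all $g \in \mathcal{C}^2(\R^n)$, where $C$ depends only on $K$.
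\end{thm}

Theorems \ref{thm_main} and \ref{thm_runge} follow from a statement in which polynomials play no role. Let $\Omega_0 \subset \C^n$ be a bounded open set, and $\rho : \Omega_0 \to (-\infty, 1)$ a continuous psh function such that $\{\rho \leq s\}$ is compact for each $s < 1$. We put
\[
D := \{\rho < 0\}, \qquad X := \{\rho \leq 0\}.
\]
Such sets $D$ are called \textit{strictly hyperconvex}; we do not ask that they be connected. For a non-pluripolar compact set $K \subset D$, let $u_{K,D}$ be the upper semicontinuous regularization of
\[
\sup\{ w \text{ psh on } D : w \leq 0 \text{ on } D, \ w \leq -1 \text{ on } K \}.
\]
The measure $\mu_{K,D} := (dd^c u_{K,D})^n$ is carried by $K$, and its mass $C(K,D) > 0$ is the capacity of Bedford--Taylor \cite{BT}. For a finite set $Z \subset D$, define
\[
e(Z) := \sup \big\{ \|f\|_K : f \text{ holomorphic on } D, \ |f| \leq 1, \ f|_Z = 0 \big\}.
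\]
Any algorithm that recovers $f|_K$ from $f|_Z$, linear or not, has worst-case error at least $e(Z)$ on the unit ball of $H^\infty(D)$. Indeed, it cannot distinguish $f$ from $-f$ when $f|_Z = 0$.

\begin{thm}\label{thm_density}
Let $Z_j \subset D$ be finite sets with $N_j := \# Z_j \to \infty$, whose normalized counting measures converge weakly to $\nu$. Assume that for some $\tau > 0$,
\begin{equation}\label{eq_rate}
e(Z_j) \leq \exp\big( -(\tau + o(1)) \, (n! \, N_j)^{1/n} \big).
\end{equation}
Then for every continuous psh function $v$ defined near $X$, with $v \leq 0$ on $X$,
\begin{equation}\label{eq_density}
\int v \, d\nu \leq \tau^n \int v \, d\mu_{K,D}.
\end{equation}
In particular, $\tau \leq C(K,D)^{-1/n}$. If equality holds, then (\ref{eq_density}) is valid without the sign condition on $v$. If moreover $K \subset \R^n$, then $\nu = \mu_{K,D}/C(K,D)$.
\end{thm}

\begin{rem}
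The bound on $\tau$ is not new, and it is sharp. Let $D$ be connected, and let $K$ be regular and holomorphically convex in $D$. By the solution of Kolmogorov's problem, due to Zakharyuta \cite{Zak} and Nivoche \cite{Niv}, the $N$-width $d_N$ of the unit ball of $H^\infty(D)$ in $\mathcal{C}^0(K)$ satisfies $-\log d_N \sim (n! N / C(K,D))^{1/n}$. Points maximizing the Vandermonde determinant of a nearly optimal $N$-dimensional subspace give $e(Z) \leq 2(N+1) d_N$. The new content of Theorem \ref{thm_density} is the constraint on the position of the nodes. For $n=1$ such questions are treated by Blaschke products, cf. Fisher--Micchelli \cite{FM}. Weighted Bergman spaces were brought into Kolmogorov's problem by Bandtlow--Nivoche \cite{BN}.
\end{rem}

We now describe our substitute for the nodal polynomial. Let $\Omega \subset \C^n$ be a bounded pseudoconvex open set, and let $\phi$ be smooth near $\overline{\Omega}$, with
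\begin{equation}\label{eq_levi}
\sum_{j,l} \frac{\partial^2 \phi}{\partial z_j \partial \overline{z}_l} \, \xi_j \overline{\xi}_l \geq c |\xi|^2 \quad \text{on } \Omega, \qquad c > 0 .
\end{equation}
For real $k > 0$, put $dm_k := e^{-2k\phi} d\lambda$, where $\lambda$ is the Lebesgue measure. Let $H_k$ be the space of holomorphic functions in $L^2(\Omega, m_k)$. For a finite set $Z \subset \Omega$, let $I_Z \subset H_k$ be the subspace of functions vanishing on $Z$. Its orthogonal complement $E_Z := H_k \ominus I_Z$ has dimension $\# Z$. We call the reproducing kernel $B_{k,Z}(x,y)$ of $E_Z$ the \textit{Bergman kernel of} $Z$. The measure $|B_{k,Z}(x,y)|^2 dm_k(x) dm_k(y)$ has mass $\# Z$. It concentrates along the diagonal, however degenerate $Z$ may be.

\begin{thm}\label{thm_local}
For every $k > 0$ and every finite set $Z \subset \Omega$,
\[
\iint |x - y|^2 \, |B_{k,Z}(x,y)|^2 \, dm_k(x) \, dm_k(y) \leq \frac{2n}{ck} \cdot \# Z .
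\]
\end{thm}

\begin{rem}
The method of proof is taken from Finski \cite[\S 2.4]{Fin}, who builds on Berman--Ortega-Cerd\`a \cite{BOC} and Simon \cite{Simon}. One writes the left-hand side through a single corner of the commutator of the projection with a holomorphic multiplier. One then bounds this corner by its rank and its norm, using that multiplication preserves a large subspace. In \cite{Fin} this gives an estimate for arbitrary measures. We use it to get one for arbitrary sets of nodes, the preserved subspace being $I_Z$. The passage from localization to Toeplitz operators, and the use of a forbidden region for a partial Bergman kernel, also follow \cite[\S\S 3, 4]{Fin}.
\end{rem}

The paper is organized as follows. Section \ref{sect_local} proves Theorem \ref{thm_local} and deduces a Jensen inequality for finite sets. Section \ref{sect_density} proves Theorem \ref{thm_density}. Section \ref{sect_lagr} treats Lagrange interpolation and contains the proofs of Theorems \ref{thm_main}, \ref{thm_shilov} and \ref{thm_runge}.

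\section{Localization of the Bergman kernel of a finite set}\label{sect_local}

In this section we compare the counting measure of $Z$ with the measure
\[
\beta_{k,Z} := B_{k,Z}(x,x) \, dm_k(x),
\]
which has the same mass $N := \# Z$. We keep the notation of Theorem \ref{thm_local}. Norms and scalar products without a subscript are those of $L^2(\Omega, m_k)$.

\subsection{The commutator estimate}

We use H\"ormander's theorem \cite[Lemma 4.4.1]{Hor} in the following form. For every $\dbar$-closed $(0,1)$-form $\alpha$ with coefficients in $L^2(\Omega, m_k)$, there is a function $t$ such that
\begin{equation}\label{eq_horm}
\dbar t = \alpha, \qquad \|t\|^2 \leq \frac{1}{ck} \|\alpha\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Let $B$, $P$ and $Q$ be the orthogonal projections of $L^2(\Omega, m_k)$ onto $H_k$, $E_Z$ and $I_Z$. Thus $1 - P = Q + (1 - B)$. Let $M$ be multiplication by a coordinate $z_j$. It preserves $I_Z$, so $PMQ = 0$, and
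\[
PM(1-P) = PM(1-B).
\]
The adjoint of this operator is $(1-B)M^*P$, which has rank at most $N$. For $s \in E_Z$, the function $(1-B)(\overline{z}_j s)$ is the solution of least norm of $\dbar t = s \, d\overline{z}_j$. By (\ref{eq_horm}), the squared operator norm of $(1-B)M^*P$ is at most $1/(ck)$. Hence, for the Hilbert--Schmidt norm,
\[
\|PM(1-P)\|_{\HS}^2 \leq \frac{N}{ck}.
\]
Since $M$ is normal and $P$ has finite rank, the opposite corner has the same norm:
\begin{align*}
\|(1-P)MP\|_{\HS}^2 &= \Tr[PM^*MP] - \|PMP\|_{\HS}^2 \\
&= \Tr[PMM^*P] - \|PMP\|_{\HS}^2 = \|PM(1-P)\|_{\HS}^2 .
\end{align*}
The commutator $[M,P] = (1-P)MP - PM(1-P)$ therefore satisfies $\|[M,P]\|_{\HS}^2 \leq 2N/(ck)$. Its kernel is $(x_j - y_j) B_{k,Z}(x,y)$, and we conclude by summing over $j$.
\end{proof}

\subsection{Toeplitz determinants and a Jensen inequality}

For a bounded real function $g$ on $\Omega$, let $T(g)$ be the Toeplitz operator $s \mapsto P(gs)$ on $E_Z$. We estimate its determinant from both sides. The upper bound uses localization.

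\begin{lem}\label{lem_upper}
Assume that $g \geq a > 0$ and $|g(x) - g(y)| \leq A|x-y|$ on $\Omega$. Then
\[
\log \det T(g) \leq \int \log g \, d\beta_{k,Z} + \frac{n A^2}{2 a^2 c k} \cdot N .
\]
\end{lem}

\begin{proof}
Let $s_1, \ldots, s_N$ be an orthonormal basis of eigenvectors of $T(g)$. The eigenvalues are $\lambda_i = \int g |s_i|^2 dm_k \geq a$. By the reproducing property and Theorem \ref{thm_local},
\begin{align*}
\sum_i \int (g - \lambda_i)^2 |s_i|^2 dm_k &= \Tr[T(g^2)] - \Tr[T(g)^2] \\
&= \frac{1}{2} \iint (g(x) - g(y))^2 |B_{k,Z}(x,y)|^2 dm_k(x) dm_k(y) \leq \frac{n A^2 N}{ck}.
\end{align*}
Taylor's formula gives
\[
\log g \geq \log \lambda_i + \frac{g - \lambda_i}{\lambda_i} - \frac{(g - \lambda_i)^2}{2a^2}.
\]
We integrate against the probability measure $|s_i|^2 dm_k$, which kills the middle term, and sum over $i$.
\end{proof}

The lower bound is a variant of Weyl's inequality between eigenvalues and singular values. It is where the nodes enter.

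\begin{lem}\label{lem_lower}
Let $q_1, \ldots, q_p$ be bounded holomorphic functions on $\Omega$, and $g := \sum_l |q_l|^2$. Then
\[
\prod_{z \in Z} g(z) \leq \det T(g).
\]
\end{lem}

\begin{proof}
Write $Z = \{a_1, \ldots, a_N\}$. Let $I_j \subset H_k$ consist of the functions vanishing at $a_1, \ldots, a_j$, with $I_0 := H_k$. Since $H_k$ contains the polynomials, $I_{j-1} \ominus I_j$ is a line. Choose a unit vector $s_j$ in it. Then $s_1, \ldots, s_N$ is an orthonormal basis of $E_Z$, and $\det T(g)$ is its Gram determinant in $L^2(g \, m_k)$. Hence
\[
\det T(g) = \prod_{j=1}^N \ \min \Big\{ \int g \, |s_j + s|^2 dm_k : s \in \operatorname{span}(s_{j+1}, \ldots, s_N) \Big\}.
\]
Each such $s$ belongs to $I_j$. So $q_l (s_j + s) - q_l(a_j) s_j$ belongs to $I_j$, and is orthogonal to $s_j$. It follows that $\|q_l(s_j + s)\|^2 \geq |q_l(a_j)|^2$. Summing over $l$, we see that the $j$-th factor is at least $g(a_j)$.
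\end{proof}

\begin{prop}\label{prop_jensen}
Let $v$ be a continuous psh function on a bounded pseudoconvex open set $\Omega' \Supset \Omega$. For every $\epsilon > 0$ there is $k_0$ such that, for all $k \geq k_0$ and all finite sets $Z \subset \Omega$,
\[
\sum_{z \in Z} v(z) \leq \int v \, d\beta_{k,Z} + \epsilon \cdot \# Z .
\]
\end{prop}

\begin{proof}
Let $(q_l)$ be an orthonormal basis of the holomorphic functions in $L^2(\Omega', e^{-2mv} d\lambda)$. By Demailly's approximation theorem \cite[Proposition 3.1]{Dem} and the continuity of $v$, the functions $\frac{1}{2m} \log \sum_l |q_l|^2$ converge to $v$ locally uniformly on $\Omega'$, as $m \to \infty$. Each of these series converges locally uniformly. So there are $m$ and a finite sum $g = \sum_{l \leq p} |q_l|^2$ such that
\[
\Big| v - \frac{1}{2m} \log g \Big| \leq \frac{\epsilon}{3} \quad \text{on } \overline{\Omega}.
\]
The function $g$ is positive and Lipschitz on $\overline{\Omega}$. Lemmas \ref{lem_upper} and \ref{lem_lower} give
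\[
\sum_{z \in Z} \log g(z) \leq \int \log g \, d\beta_{k,Z} + \frac{C}{k} \cdot \# Z,
\]
with $C$ independent of $k$ and $Z$. We divide by $2m$ and use that $\beta_{k,Z}$ has mass $\# Z$.
\end{proof}

\section{The density of nodes for the recovery of holomorphic functions}\label{sect_density}

We prove Theorem \ref{thm_density} in this section. When $e(Z)$ is small, the functions in $I_Z$ are negligible near $K$ for a suitable weight. There, $\beta_{k,Z}$ is as large as the full Bergman measure, and Proposition \ref{prop_jensen} transfers this information to the nodes.

\subsection{Two preliminary facts}

Let $B_k(x,y)$ be the reproducing kernel of $H_k$. The first fact is the lower bound in the classical asymptotics of the Bergman kernel. We recall its proof by peak functions, cf. Tian \cite{Tian}.

\begin{lem}\label{lem_diag}
Write $(dd^c \phi)^n = J_\phi \, d\lambda$. Then for every $x \in \Omega$,
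\[
\liminf_{k \to \infty} \frac{n!}{k^n} B_k(x,x) e^{-2k\phi(x)} \geq J_\phi(x).
\]
\end{lem}

\begin{proof}
We may take $x = 0$. Write $\phi = \operatorname{Re} h + \Lambda + O(|z|^3)$, where $h$ is a holomorphic polynomial and $\Lambda$ is the Levi form at $0$. Then $J_\phi(0) = n! (2/\pi)^n \det \Lambda$. Let $\chi$ be a cut-off function equal to $1$ near $0$, supported in a ball on which $\phi \geq \operatorname{Re} h + \Lambda/2$. For $s_0 := \chi e^{kh}$ we have
\[
|s_0(0)|^2 e^{-2k\phi(0)} = 1, \qquad \|s_0\|^2 \sim \frac{(\pi/2k)^n}{\det \Lambda}, \qquad \|\dbar s_0\|^2 = O(e^{-bk}),
\]
for some $b > 0$. By (\ref{eq_horm}), there is $t$ with $\dbar t = \dbar s_0$ and $\|t\|^2 = O(e^{-bk})$. The function $t e^{-kh}$ is holomorphic near $0$. The submean inequality on the ball of radius $k^{-1/2}$ gives $|t(0)|^2 e^{-2k\phi(0)} \leq C k^n \|t\|^2 \to 0$. It remains to apply $B_k(0,0) \geq |s(0)|^2/\|s\|^2$ to $s := s_0 - t \in H_k$.
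\end{proof}

The second fact, familiar from Choquet theory, turns an inequality on psh functions into an equality of measures.

\begin{lem}\label{lem_peak}
Let $\nu$ and $\mu$ be probability measures on a compact set $Y \subset \C^n$, such that $\int v \, d\nu \leq \int v \, d\mu$ for all continuous psh functions $v$ on $\C^n$. If $\supp \nu$ consists of peak points of $Y$, then $\nu = \mu$. If $Y \subset \R^n$, every point of $Y$ is a peak point.
\end{lem}

\begin{proof}
Let $g \in \mathcal{C}^0(Y, \R)$ and $\epsilon > 0$. If $h$ peaks at $x$, then $g(x) - \epsilon/2 + A(\operatorname{Re} h - 1) < g$ on $Y$ for large $A$. Approximating $h$ by a polynomial, we get a pluriharmonic function $v_x$ on $\C^n$ with $v_x \leq g$ on $Y$ and $v_x(x) > g(x) - \epsilon$. By compactness, a maximum $v$ of finitely many $v_x$ satisfies $v > g - \epsilon$ on $\supp \nu$. Thus
\[
\int g \, d\nu - \epsilon \leq \int v \, d\nu \leq \int v \, d\mu \leq \int g \, d\mu .
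\]
Letting $\epsilon \to 0$ and replacing $g$ by $-g$, we get $\nu = \mu$. For $Y \subset \R^n$, the polynomial $1 - b \sum_j (z_j - x_j)^2$ peaks at $x$ when $b > 0$ is small.
\end{proof}

\subsection{The forbidden region and the proof of the density theorem}

\begin{proof}[Proof of Theorem \ref{thm_density}]
We first extend $u_{K,D}$ across $\partial D$. Choose $A > 0$ with $A\rho \leq -1$ on $K$. Then $A\rho \leq u_{K,D} \leq 0$ on $D$. So the function $u$, equal to $u_{K,D}$ on $D$ and to $A\rho$ on $\Omega_0 \setminus D$, is psh and bounded on $\Omega_0$.

Put $k = k_j := \tau (n! N_j)^{1/n}$, so that
\begin{equation}\label{eq_k}
\frac{1}{N_j} = \tau^n \cdot \frac{n!}{k^n}.
\end{equation}
By (\ref{eq_rate}), $e(Z_j) \leq e^{-(1-\epsilon_j)k}$ with $0 \leq \epsilon_j \to 0$. Let $f$ be holomorphic on $D$, with $|f| \leq 1$ and $f|_{Z_j} = 0$. For large $j$, the function $\log|f|/((1-\epsilon_j)k)$ competes in the definition of $u_{K,D}$. Since $u \geq -1$, we obtain
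\begin{equation}\label{eq_schwarz}
|f| \leq e^{k(u + \epsilon_j)} \quad \text{on } D .
\end{equation}

We next choose the weight. Let $U := \{u < 0\}$, an open subset of $D$. Fix $\theta \in (0,1)$ and a continuous function $\chi : U \to [0,1]$ with compact support. There is $b > 0$ with $u \leq -b$ on $\supp \chi$. Fix $\eta$ with $0 < 2\eta < (1-\theta) b$.

The sets $\{\rho < s\}$, $0 < s < 1$, are pseudoconvex and shrink to $X$ as $s \to 0$. Take $s$ so small that $v$ is defined on $\Omega' := \{\rho < 2s\}$, and that $u < \eta$ and $v < \eta$ there. Put $\Omega := \{\rho < s\}$. Let $u_\delta$ be the standard regularizations of $u$, which decrease to $u$ as $\delta \downarrow 0$, and define
\[
\phi = \phi_\delta := \theta u_\delta + \delta |z|^2 - 2\eta .
\]
For small $\delta$, this function is smooth near $\overline{\Omega}$ and satisfies (\ref{eq_levi}) with $c = \delta$. Moreover,
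\begin{equation}\label{eq_phi}
\phi \leq 0 \ \text{ on } \Omega, \qquad \phi \geq \theta u - 2\eta > u \ \text{ on } \supp \chi .
\end{equation}
We fix such a $\delta$ and let $j \to \infty$.

We claim that $\supp \chi$ is a forbidden region for $I_{Z_j}$. Let $f \in I_{Z_j}$, $\|f\| = 1$. Since $\phi \leq 0$, we have $\int_\Omega |f|^2 d\lambda \leq 1$. As $D \Subset \Omega$, it follows that $|f| \leq C$ on $D$, with $C$ independent of $f$ and $j$. The reproducing kernel of $I_{Z_j}$ is $B_k - B_{k,Z_j}$, and its value at $(x,x)$ is the supremum of $|f(x)|^2$ over such $f$. By (\ref{eq_schwarz}) and (\ref{eq_phi}), for $x \in \supp \chi$,
\[
\big( B_k(x,x) - B_{k,Z_j}(x,x) \big) e^{-2k\phi(x)} \leq C^2 e^{2k(u(x) - \phi(x) + \epsilon_j)} \longrightarrow 0 .
\]
Hence, on $\supp \chi$, Lemma \ref{lem_diag} remains true with $B_{k,Z_j}$ in place of $B_k$.

The function $\eta - v$ is positive on $\Omega$. By Fatou's lemma and (\ref{eq_k}),
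\[
\liminf_{j \to \infty} \frac{1}{N_j} \int (\eta - v) \, d\beta_{k,Z_j} \geq \tau^n \int \chi \, (\eta - v) \, (dd^c \phi_\delta)^n .
\]
On the other hand, Proposition \ref{prop_jensen} applied to $v - \eta$ gives
\[
\int (\eta - v) \, d\nu \geq \limsup_{j \to \infty} \frac{1}{N_j} \int (\eta - v) \, d\beta_{k,Z_j}.
\]

We now remove the parameters. As $\delta \downarrow 0$, the functions $\phi_\delta$ decrease to the bounded psh function $\theta u - 2\eta$. By Bedford--Taylor \cite{BT}, $(dd^c \phi_\delta)^n \to \theta^n (dd^c u)^n$ weakly. Therefore
\[
\int (\eta - v) \, d\nu \geq \theta^n \tau^n \int \chi \, (\eta - v) \, d\mu_{K,D}.
\]
We let $\eta \to 0$, then $\theta \to 1$, and finally let $\chi$ increase to the indicator function of $U$. By the maximum principle, $D \setminus U$ is a union of components of $D$ on which $u \equiv 0$, so $\mu_{K,D}(D \setminus U) = 0$. This proves (\ref{eq_density}).

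The choice $v = -1$ gives $\tau^n C(K,D) \leq 1$. If equality holds, then $\nu$ and $\tau^n \mu_{K,D}$ are both probability measures, so we may add any constant to $v$. Suppose in addition that $K \subset \R^n$. The choice $v = |\operatorname{Im} z|^2$ shows that $\nu$ is carried by $\R^n$. We conclude by Lemma \ref{lem_peak}, with $Y := K \cup \supp \nu$.
\end{proof}

\section{Applications to Lagrange interpolation}\label{sect_lagr}

We now return to arrays. Section \ref{sect_kw} derives Theorems \ref{thm_main} and \ref{thm_runge} from the density theorem, and Section \ref{sect_shilov} constructs the example of Theorem \ref{thm_shilov}.

\subsection{The Kalm\'ar--Walsh condition and the Runge phenomenon}\label{sect_kw}

We use Siciak's form of the Bernstein--Walsh theorem \cite{Siciak}. If $F$ is a regular compact set and $f$ is holomorphic on $\{V_F < R\}$, then
\begin{equation}\label{eq_bw}
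\limsup_{k \to \infty} \dist_F(f, \PP_k)^{1/k} \leq e^{-R},
\end{equation}
where the distance is taken in the supremum norm on $F$. We also use the following standard identities for a regular compact set $K$ and $r, R > 0$, see \cite[Chapter 5]{Klimek}:
\begin{equation}\label{eq_levels}
V_{\{V_K \leq r\}} = \max(V_K - r, 0), \qquad u_{K,D_R} = \frac{V_K}{R} - 1 .
\end{equation}
In particular, $\mu_{K,D_R} = R^{-n} \mu_K$. The set $D_R$ is strictly hyperconvex, with $\rho = V_K - R$ on $\Omega_0 = D_{R+1}$.

\begin{prop}\label{prop_lagr}
Assume (\ref{eq_subexp}), and let $R > r$. Then every limit distribution $\nu$ satisfies
\[
\int v \, d\nu \leq \Big( 1 - \frac{r}{R} \Big)^n \int v \, d\mu_K
\]
for every continuous psh function $v$ defined near $\{V_K \leq R\}$ and non-positive on that set.
\end{prop}

\begin{proof}
Fix $\epsilon > 0$. By (\ref{eq_subexp}) and the uniform boundedness principle, there is $C$ such that
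\[
\|L_k h\|_K \leq C e^{\epsilon k} \|h\|_{D_r} \quad \text{for all } h \in H^\infty(D_r) \text{ and all } k .
\]
Let $F := \{V_K \leq r\}$. By (\ref{eq_bw}) and (\ref{eq_levels}), the continuous seminorms $e^{(R-r-\epsilon)k} \dist_F(\cdot, \PP_k)$ are pointwise bounded on $H^\infty(D_R)$. Hence they are uniformly bounded on its unit ball.

Let $f$ be in this unit ball and vanish on $Z_k$. Choose $p \in \PP_k$ with $\|f - p\|_F \leq C' e^{-(R-r-\epsilon)k}$. Since $L_k f = 0$ and $L_k p = p$, we have $f = (f-p) - L_k(f-p)$. Therefore
\[
\|f\|_K \leq C'' e^{-(R-r-2\epsilon)k},
\]
with $C''$ independent of $f$ and $k$. As $\epsilon$ is arbitrary and $(n! \, n_k)^{1/n} \sim k$, the bound (\ref{eq_rate}) holds for the pair $(K, D_R)$ with $\tau = R - r$. We apply Theorem \ref{thm_density} along a subsequence for which $\nu_k \to \nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
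By regularization and monotone convergence, we may assume that $v$ is continuous. Since $K$ is polynomially convex, $K = \{V_K = 0\}$. So $v$ is defined near $\{V_K \leq R\}$ for some $R > 0$. Subtracting a constant, we may assume that $v \leq 0$ on this set. A convergent array satisfies (\ref{eq_subexp}) for every $r > 0$. Letting $r \to 0$ in Proposition \ref{prop_lagr}, we get (\ref{eq_order}).

If the nodes lie in a closed set of peak points, then Lemma \ref{lem_peak} shows that every limit distribution equals $\mu_K$. Hence $\nu_k \to \mu_K$. Compact subsets of $\R^n$ are polynomially convex and consist of peak points, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_runge}]
We may again assume that $v \in \mathcal{L}$ is continuous, and also that $\max_K v = 0$. Then $v \leq V_K$. Proposition \ref{prop_lagr} applied to $v - R$ gives
\[
\int v \, d\nu \leq \Big( 1 - \frac{r}{R} \Big)^n \int v \, d\mu_K + R \Big( 1 - \Big( 1 - \frac{r}{R} \Big)^n \Big).
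\]
Letting $R \to \infty$, we obtain (\ref{eq_runge}).

Now let $K \subset \R^n \cap \{|z| \leq a/2\}$, and let $g$ be real with $\|g\|_{\mathcal{C}^2} \leq 1$. For a constant $A$ depending only on $n$, the function $w(z) := g(\operatorname{Re} z) + A |\operatorname{Im} z|^2$ is psh. Choose $b > 0$, depending only on $a$ and $n$, such that $b|w| < \log 2$ for $|z| \leq 3a$. Define
\[
v := \max\big( b w, \log(|z|/a) \big) \ \text{ for } |z| < 3a, \qquad v := \log(|z|/a) \ \text{ for } |z| > 2a .
\]
The two definitions agree on the overlap. So $v \in \mathcal{L}$, and $v = bg$ on $K$. By (\ref{eq_runge}), $\int g \, d\nu - \int g \, d\mu_K \leq nr/b$. The same holds for $-g$.
\end{proof}

\subsection{Nodes in the Shilov boundary}\label{sect_shilov}

The example is a set whose Shilov boundary contains many analytic discs. Along them, a positive proportion of the nodes can be placed near the centers without losing convergence.

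Let $\Gamma \subset [-1,1]$ be the Cantor set obtained by removing, at step $j \geq 1$, the open middle part of relative length $4^{-j}$ from each remaining interval. There is $c_0 > 0$ such that $\Gamma \cap [x-s, x+s]$ has length at least $c_0 s$ for all $x \in \Gamma$ and $s \leq 1$. So $\Gamma$ has positive length, and it is regular by Wiener's criterion. Let $(t_j)$ be a dense sequence in $(0,1)$. Put $\varrho := 1$ on $\Gamma$, and $\varrho := t_j$ on the gaps removed at step $j$. This function is upper semicontinuous, so the set
\[
K := \big\{ (z,w) \in \C^2 : z \in [-1,1], \ |w| \leq \varrho(z) \big\}
\]
is compact. We denote its Shilov boundary by $S$, and the closed unit disc by $\Dbar$.

\begin{lem}\label{lem_set}
The set $K$ is regular and polynomially convex, and $\Gamma \times \Dbar \subset S$.
\end{lem}

\begin{proof}
The set $K$ is the union of $\Gamma \times \Dbar$ and of the sets $\overline{G} \times t_j \Dbar$, where $G$ is a gap of step $j$. These are products of regular sets, hence regular. So the upper regularization of $V_K$ vanishes on $K$, which means that $K$ is regular, see \cite[Chapter 5]{Klimek}.

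For $z_0 \in [-1,1]$, put $\psi(z) := 1 - (z-z_0)^2/4$. On $[-1,1]$ we have $0 \leq \psi \leq 1$, with $\psi = 1$ only at $z_0$. If $|w_0| > \varrho(z_0)$, then by upper semicontinuity the polynomial $w \psi(z)^l$ separates $(z_0,w_0)$ from $K$ for large $l$. Points with $z_0 \notin [-1,1]$ are separated by polynomials in $z$. Thus $K$ is polynomially convex.

If $z_0$ lies in a gap and $|w_0| = \varrho(z_0)$, then $\psi(z)^l (w + w_0)/(2w_0)$ peaks at $(z_0,w_0)$ for large $l$. Such points belong to $S$. Every point of $\Gamma$ is within $2^{2-j}$ of a gap of step $j$, and every $t \in [0,1]$ is the limit of a subsequence of $(t_j)$. As $S$ is closed, it contains $\Gamma \times \Dbar$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shilov}]
It suffices to define $Z_k$ for large $k$. Put $m := \lfloor k/2 \rfloor$.

We first choose the nodes in the variable $z$. The set $\Gamma' := \{t \in (0,\pi) : \cos t \in \Gamma\}$ has positive length $|\Gamma'|$. On average over $\vartheta \in [0, 2\pi]$, it contains $m|\Gamma'|/2\pi$ of the $m$ points $\vartheta + 2\pi l/m \pmod{2\pi}$. The set where $|\sin m\vartheta| < 1/m$ has length $O(1/m)$, so it contributes $O(1)$ to this average. Hence there is $\vartheta$ with $|\sin m\vartheta| \geq 1/m$ for which at least $c_1 m$ of these points lie in $\Gamma'$, where $c_1 > 0$ is independent of $m$. Let $A \subset \Gamma$ be the set of their cosines.

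The Chebyshev polynomial $\mathsf{T}_m$ takes the value $\cos m\vartheta$ at every $a \in A$, and $|\mathsf{T}_m'(a)| \geq m |\sin m\vartheta| \geq 1$. Also, $|\mathsf{T}_m'| \leq m^2$ on $[-1,1]$. So the polynomials
\[
\ell_a(z) := \frac{\mathsf{T}_m(z) - \mathsf{T}_m(a)}{\mathsf{T}_m'(a)(z-a)}, \qquad a \in A,
\]
have degree $m-1$, are bounded by $m^2$ on $[-1,1]$, and satisfy $\ell_a(a') = \delta_{aa'}$ on $A$.

In the variable $w$, we take $W := \{w : w^m = k^{-m}\}$. If $h = \sum h_j w^j$ is holomorphic near $\Dbar$, its interpolant of degree $m-1$ on $W$ is
\[
\sum_{j < m} w^j \sum_{l \geq 0} h_{j + lm} k^{-lm}.
\]
By Cauchy's estimates, it is bounded on $\Dbar$ by $2m \|h\|_{\Dbar}$.

Put $Z' := A \times W$. By Lemma \ref{lem_set}, $Z' \subset S$. Let $f$ be holomorphic near $K$, and let $h_a$ be the interpolant of $f(a, \cdot)$ on $W$. The polynomial $p(z,w) := \sum_{a \in A} \ell_a(z) h_a(w)$ satisfies
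\begin{equation}\label{eq_partial}
p \in \PP_k, \qquad p = f \ \text{ on } Z', \qquad \|p\|_K \leq 2m^4 \|f\|_K .
\end{equation}
In particular, the space $\mathcal{F}$ of polynomials in $\PP_k$ vanishing on $Z'$ has dimension $n_k - \# Z'$.

We complete $Z'$ by a set $Z'' \subset S$ of $\dim \mathcal{F}$ points that maximizes the modulus of the Vandermonde determinant of $\mathcal{F}$. The maximum is non-zero, because $\|q\|_S = \|q\|_K > 0$ for every non-zero polynomial $q$. By Cramer's rule, the Lagrange basis $q_x \in \mathcal{F}$, $x \in Z''$, is bounded by $1$ on $S$, and hence on $K$. The sets $Z_k := Z' \cup Z''$ form an array in $S$, and
\[
L_k f = p + \sum_{x \in Z''} (f - p)(x) \, q_x .
\]
By (\ref{eq_partial}), $\|L_k f\|_K \leq C k^6 \|f\|_K$ for every $f$ holomorphic near $K$. Consequently,
\[
\|f - L_k f\|_K \leq (1 + Ck^6) \dist_K(f, \PP_k),
\]
which tends to zero by (\ref{eq_bw}). The array is convergent.

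Finally, at least $c_1 m^2$ of the $n_k$ nodes satisfy $|w| = 1/k$. So every limit distribution gives mass at least $c_1/2$ to the line $\{w = 0\}$. The measure $\mu_K$ does not charge pluripolar sets \cite{BT}, so it is not a limit distribution.
\end{proof}

When $K$ consists of peak points, Theorem \ref{thm_main} identifies the only possible limit distribution. For other sets it gives the necessary condition (\ref{eq_order}), and we do not know whether this condition describes all the measures that occur.

\medskip
\noindent\textbf{Question}: is every probability measure on $K$ satisfying (\ref{eq_order}) a limit distribution of some convergent array? For $n = 1$ this follows from the Kalm\'ar--Walsh theorem.

\end{document}
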